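# Unique ergodicity and singularity of the Gibbs measure for the two-dimensional stochastic Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wick-ordered stochastic Gross–Pitaevskii equation on $\mathbb R^2$ with harmonic potential and space-time white noise. We allow any defocusing polynomial nonlinearity and any positive dissipation. We prove global well-posedness with bounds independent of the initial datum. We show that the invariant measure is unique and attracts all solutions exponentially fast in total variation, uniformly in the datum. This measure is the limit of the full sequence of truncated Gibbs measures, and it is singular with respect to the Gaussian measure. In the cubic case this settles two conjectures of de Bouard, Debussche and Fukuizumi.

## 1. Introduction

Let $A=-\Delta+|x|^2$ on $\mathbb R^2$, with real orthonormal eigenfunctions $h_\nu$ and eigenvalues $\lambda_\nu=2|\nu|+2$, $\nu\in\mathbb N^2$. Let $W=\sum_\nu(B_\nu+iB'_\nu)h_\nu$, where $B_\nu,B'_\nu$ are independent two-sided Brownian motions. Let $\mathcal F_t$ be generated by the increments up to time $t$. Fix
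$$a=\gamma_1+i\gamma_2,\quad \gamma_1>0,\quad \gamma_2\in\mathbb R,\qquad m\ge1,\quad n=2m+1,$$
and real numbers $g_0,\dots,g_m$ with $g:=g_m>0$. We consider
$$dX=-a\Big(AX+\sum_{l=0}^m g_l\,{:}|X|^{2l}X{:}\Big)dt+\sqrt{2\gamma_1}\,dW,\qquad X(0)=\phi .\tag{1.1}$$
The equation of [1] is the case $m=1$, $g_0=0$, $g_1=1$. The stationary solution of the linear equation is
$$Z(t)=\sqrt{2\gamma_1}\int_{-\infty}^te^{-(t-s)aA}dW(s).$$
Its law $\mu$ at a fixed time does not depend on $a$.

### Previous results

For the cubic equation, the first version of [1] proves global well-posedness and existence of an invariant measure when $\gamma_1/|\gamma_2|$ is large. The measure is a subsequential limit of truncated Gibbs measures. The final version of [1] covers every $\gamma_1>0$, using ideas of Matsuda [6]; see the accounts in [2, 4]. To my knowledge this is the best previous result for (1.1).

The introduction of the first version of [1] makes two conjectures: the invariant measure is unique, and it is singular with respect to $\mu$. It identifies irreducibility as the obstacle to the first.

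The closest results for related models are the following.

- In dimension one, exponential convergence to equilibrium is proved in [3].
- For the real $\Phi^4_3$ model with harmonic potential, Deya, Fukuizumi and Thomann [4] construct a non-Gaussian invariant measure. They prove its uniqueness at small coupling.
- Mackowiak and Minguella [5] prove local well-posedness of the cubic equation in the full subcritical regime.
- On $\mathbb T^2$, ergodicity is proved in [10] for the real equation and in [9] for the complex one. The cubic complex equation is globally well-posed for every dissipation [6].
- For degree $n$ on compact surfaces, Robert and Zine [8], following Trenberth [7], prove global well-posedness for all data if $n<2+2(r^2+r\sqrt{1+r^2})$, where $r=\gamma_1/|\gamma_2|$. They allow different complex coefficients in the linear and nonlinear terms, which we do not.

### New results

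For $0<\beta<1$, let $\mathcal C^{-\beta}$ be the completion of the Schwartz space $\mathcal S$ under
$$\|\xi\|_{-\beta}=\sup_{0<t\le1}t^{\beta/2}\|e^{-tA}\xi\|_\infty .$$
Our state space is the separable Banach space $\mathcal C^{-\alpha}$, for any fixed $\alpha\in(0,2/n)$. It contains the spaces $\mathcal W^{-s,q}=A^{s/2}L^q$ of [1] when $s+2/q\le\alpha$.

For $J=(j,k)\in\mathbb N^2$ write $|J|=j+k$ and $z^J=z^j\bar z^k$. Define the complex Hermite polynomials by
$$\sum_{j,k}\frac{s^jt^k}{j!\,k!}H_{(j,k)}(z;c)=e^{sz+t\bar z-cst}.$$
As in [1], let $S_N=\chi(A/(2N+2))$, where $0\le\chi\in C_c^\infty((-1,1))$ equals $1$ on $[-\frac12,\frac12]$. Let $\Pi_N$ be the projection onto $E_N=\operatorname{span}\{h_\nu:|\nu|\le N\}$. With $c_N(x)=\mathbb E|S_NZ(0,x)|^2$, put
$$F_N(v)=\sum_lg_lH_{(l+1,l)}(v;c_N),\qquad U_N(\phi)=\sum_l\frac{g_l}{2l+2}\int H_{(l+1,l+1)}(S_N\phi;c_N)\,dx .$$
The truncated equation and the truncated Gibbs probability measure are
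$$dX_N=-a\big(AX_N+S_NF_N(S_NX_N)\big)dt+\sqrt{2\gamma_1}\,dW,\qquad d\rho_N\propto e^{-U_N}d\mu .\tag{1.2}$$
The measure $\tilde\rho_N$ of [1] is the image of $\rho_N$ under $\Pi_N$.

**Theorem 1.** Almost surely, for every $\phi\in\mathcal C^{-\alpha}$, equation (1.1) has a unique solution $X^\phi\in C([0,\infty);\mathcal C^{-\alpha})$ in the sense of Section 3. For all $1\le p<\infty$ and $t>0$,
$$\mathbb E\sup_{\phi\in\mathcal C^{-\alpha}}\|X^\phi(t)\|_{-\alpha}^p\le C_p(1+t^{-5p/2}).\tag{1.3}$$
For every $T$, $X_N^\phi\to X^\phi$ in $C([0,T];\mathcal C^{-\alpha})$ in probability, uniformly for $\phi$ in compact sets. The solutions define a Feller Markov semigroup $(P_t)$.

**Theorem 2.**

(a) $(P_t)$ has exactly one invariant probability measure $\rho$. There are $C,c>0$ such that
$$\sup_{\phi\in\mathcal C^{-\alpha}}\|P_t(\phi,\cdot)-\rho\|_{TV}\le Ce^{-ct}.$$

(b) The full sequences $\rho_N$ and $\tilde\rho_N$ converge weakly to $\rho$. In particular $\rho$ does not depend on $\gamma_1$, $\gamma_2$ or $\chi$.

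(c) There is $\lambda>0$, independent of $\gamma_1$ and $\gamma_2$, such that
$$\operatorname{Var}_\rho(P_tF)\le e^{-2\lambda\gamma_1t}\operatorname{Var}_\rho(F)\qquad\text{for all }F\in L^2(\rho).$$

**Theorem 3.** The measure $\rho$ is singular with respect to $\mu$. So is $P_t(\phi,\cdot)$ for every $t>0$ and every $\phi$. The measures $\rho$ associated with any two different coefficient sequences $(g_l)$ are mutually singular.

Theorems 2 and 3 are new already for the equation of [1], and they need no smallness assumption. Theorem 1 extends global well-posedness at arbitrary dissipation from degree three to every odd degree.

### Methods and credit

We use the decomposition of Da Prato and Debussche [11]. For Theorem 1 we replace $L^p$ estimates by the dissipation of the Hamiltonian, which is classical for the deterministic equation. To make it applicable we split the noise at a solution-dependent frequency, an idea of Gubinelli and Hofmanová [12].

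Theorem 2(a) follows from Doeblin's condition, as in [10]. We verify that condition by a Girsanov coupling inside the local existence time, so irreducibility is not needed. Related shifts appear in [14, 15]. The tightness estimate is in the style of Mourrat and Weber [13], and part (c) uses a weak Poincaré inequality in the spirit of [16].

Detecting singularity through the regularized interaction is an idea from [17, 18]. Here the divergence comes from spatial infinity.

**Notation.** We write $\langle u,v\rangle=\operatorname{Re}\int u\bar v$ and $f(u)=|u|^{2m}u$. The space $\mathcal H^s$ has norm $\|A^{s/2}u\|_2$, and $\mathcal H^{1-2/p}\subset L^p$ for $2\le p<\infty$. Total variation distance takes values in $[0,1]$. Constants may depend on $a,(g_l),\alpha,\chi$, but not on $N$ unless indicated. We fix
$$\kappa=\min\{\alpha/2,\ 1/(48n^3)\}.$$

## 2. Analytic tools

Put $D=(\partial_1,\partial_2,x_1,x_2)$, so that $A=D^*D$. For $\operatorname{Re}z>0$, the kernel of $e^{-zA}$ is given by Mehler's formula
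$$p_z(x,y)=\frac1{2\pi\sinh 2z}\exp\Big(-\frac{\coth z}4|x-y|^2-\frac{\tanh z}4|x+y|^2\Big).$$
Let $z=ta$ with $0<t\le2$. The real part and the modulus of $\tanh z$ are comparable to $t$, and those of $\coth z$ are comparable to $1/t$. Hence, for $j,k\in\{0,1\}$,
$$|D_x^jD_y^kp_{ta}(x,y)|\lesssim t^{-1-(j+k)/2}e^{-c|x-y|^2/t-ct|x|^2}.$$
Young's and Hölder's inequalities give, for all $1\le p,q\le\infty$,
$$\|D^je^{-taA}(D^*)^k\|_{L^p\to L^q}\lesssim e^{-ct}\,t^{-(j+k)/2-|1/p-1/q|}.\tag{2.1}$$
This extends to $t>2$ by factoring through $L^2$. Writing $a=(a-\gamma_1/2)+\gamma_1/2$, we deduce
$$\|D^je^{-taA}\xi\|_q\lesssim e^{-ct}\,t^{-(\beta+j)/2-1/q}\|\xi\|_{-\beta}.\tag{2.2}$$
The spectral theorem gives
$$\|e^{-taA}\|_{\mathcal H^s\to\mathcal H^{s+7/4}}\lesssim e^{-ct}\,t^{-7/8}.\tag{2.3}$$
By (2.1), $\|e^{-tA}(1-e^{-\varepsilon A})\xi\|_\infty\lesssim\min(1,\varepsilon/t)\,t^{-\beta/2}\|\xi\|_{-\beta}$. Therefore
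$$\|(1-e^{-\varepsilon A})\xi\|_{-\beta'}\lesssim\varepsilon^{(\beta'-\beta)/2}\|\xi\|_{-\beta},\qquad \beta<\beta'<1.\tag{2.4}$$

Since $e^{-\varepsilon A}$ maps into $\mathcal S$, (2.4) shows that $\mathcal C^{-\beta}\subset\mathcal C^{-\beta'}$ is compact and that $L^\infty\subset\mathcal C^{-\beta}$. By (2.1) and Sobolev embedding, $\mathcal H^1\subset\mathcal C^{-\beta}$. By (2.2) and the formula $A^{-s}=c_s\int_0^\infty t^{s-1}e^{-tA}dt$, we have $\mathcal C^{-\kappa}\subset\mathcal H^{-5/4}$. The semigroup $e^{-taA}$ is bounded and strongly continuous on $\mathcal C^{-\beta}$.

We use the standard multiplier bound $\sup_N\|S_N\|_{L^\infty\to L^\infty}<\infty$; see [19] and [1, first version, Lemma 2.1]. It implies that $S_N$ is uniformly bounded on $\mathcal C^{-\beta}$ and converges strongly to the identity $S_\infty$.

Splitting $\mathbb R^2$ at $|x|=R$ gives
$$\|v\|_2\lesssim R^{-1}\|Dv\|_2+R\|v\|_p\qquad(R\ge1,\ p\ge2).\tag{2.5}$$

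Finally, set $\|u\|_*=\|u\|_2+\|u\|_{2n}+\|\nabla u\|_{L^2+L^\infty}$. Note that $\|u\|_*\lesssim\|u\|_{\mathcal H^1}$.

**Lemma 4.** Let $0<\beta\le1/4$ and $0<r\le1$. Products extend continuously from $\xi\in\mathcal S$ to $\xi\in\mathcal C^{-\beta}$, with the following bounds.

(a) $\|v\xi\|_{-\beta}\lesssim r^{-\beta/2}\big(\|v\|_\infty+r^{1/2}\|\nabla v\|_\infty\big)\|\xi\|_{-\beta}$.

(b) $\|u^J\xi\|_{\mathcal H^{-1/2}}\lesssim\|u\|_*^{|J|}\|\xi\|_{-\beta}$ for $1\le|J|\le n$.

(c) $\big|\int v\xi\big|\lesssim\big(r^{-\beta/2}\|v\|_1+r^{(1-\beta)/2}\|Dv\|_1\big)\|\xi\|_{-\beta}$.

*Proof.* Let $\|\xi\|_{-\beta}=1$ and $0<\varepsilon\le1$. Write $\xi=\xi^\varepsilon+D^*\eta^\varepsilon$, where $\xi^\varepsilon=e^{-\varepsilon A}\xi$ and $\eta^\varepsilon=\int_0^\varepsilon De^{-sA}\xi\,ds$. Then
$$\|\xi^\varepsilon\|_\infty\le\varepsilon^{-\beta/2},\qquad\|\eta^\varepsilon\|_\infty\lesssim\varepsilon^{(1-\beta)/2}.$$
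Taking $\varepsilon=r$ proves (c).

Next, apply $e^{-tA}$, $t\le1$, to the identity
$$v\xi=v\xi^\varepsilon+D^*(v\eta^\varepsilon)+\eta_1^\varepsilon\partial_1v+\eta_2^\varepsilon\partial_2v$$
and use (2.1). The choice $\varepsilon=\min(t,r)$ proves (a). The choice $\varepsilon=t$ gives
$$\|e^{-tA}(v\xi)\|_2\lesssim t^{-\beta/2}\big(\|v\|_2+\|\nabla v\|_{L^1+L^\infty}\big).$$
For $v=u^J$ the bracket is $\lesssim\|u\|_*^{|J|}$, by Hölder's inequality and $L^2\subset L^1+L^\infty$. The integral formula for $A^{-1/4}$ now gives (b). ∎

## 3. Wick powers and local solutions

### Wick powers

Let $b$ be a real, rapidly decreasing function on the spectrum of $A$, with $|b|\le\sup\chi$. Set
$$Z_J^b(t)=H_J\big(b(A)Z(t);\ \mathbb E|b(A)Z(t)|^2\big).$$
Denote by $K[\sigma]$ the kernel of $\sigma(A)A^{-1}$. For $t\ge t'$, Wick's formula reads
$$\mathbb E\big[Z_J^b(t,x)\overline{Z_{J'}^{b'}(t',y)}\big]=\delta_{JJ'}\,j!\,k!\,2^{|J|}K[\sigma](x,y)^J,\qquad\sigma(\lambda)=b(\lambda)b'(\lambda)e^{-(t-t')a\lambda}.\tag{3.1}$$

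**Lemma 5.** For all $J$, $\beta\in(0,1)$ and $p,T<\infty$, the processes $Z_J^b$ are bounded in $L^p(\Omega;C([0,T];\mathcal C^{-\beta}))$ uniformly in $b$. As $b\to1$ pointwise, they converge in this space to a stationary process $Z_J$.

*Proof.* The case $J=0$ is trivial. For $r\ge2$ put $|\sigma|_r=\sup_\nu\lambda_\nu^{-1/(2r)}|\sigma(\lambda_\nu)|$. By Sobolev embedding, uniformly in $x$,
$$\|K[\sigma](x,\cdot)\|_r^2\lesssim|\sigma|_r^2\sum_\nu\lambda_\nu^{-1-1/r}h_\nu(x)^2=c\,|\sigma|_r^2\int_0^\infty s^{1/r}p_s(x,x)\,ds\lesssim|\sigma|_r^2 .$$

Take $q=2/\beta$ and $r=|J|q$. Let $\Xi=Z_J^b(t)-Z_J^{b'}(t')$. By (3.1), its covariance $\Gamma$ is a constant multiple of
$$K[b^2]^J+K[b'^2]^J-K[\sigma]^J-K[\bar\sigma]^J .$$
Hölder's inequality therefore gives
$$\sup_y\|\Gamma(y,\cdot)\|_q\lesssim\omega:=|b-b'|_r+|t-t'|^{1/(2r)}.$$
Hence, for $s\le1$,
$$\mathbb E|e^{-sA}\Xi(x)|^2\lesssim\omega\,\|p_s(x,\cdot)\|_1\|p_s(x,\cdot)\|_{q'}\lesssim\omega\,s^{-1/q}e^{-cs|x|^2}.$$
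Gaussian hypercontractivity yields $\mathbb E\|e^{-sA}\Xi\|_p^p\lesssim\omega^{p/2}s^{-p\beta/4-1}$. By (2.1),
$$\|\Xi\|_{-\beta}\lesssim\sup_{s\in2^{-\mathbb N}}s^{\beta/2-1/p}\|e^{-sA}\Xi\|_p .$$
Summing over dyadic $s$ gives $\mathbb E\|\Xi\|_{-\beta}^p\lesssim\omega^{p/2}$ for $p>8/\beta$.

The cases $b'=0$ and $b'=b$, together with Kolmogorov's criterion for large $p$, give the uniform bound. The $p$-th moments of the time increments of $Z_J^b-Z_J^{b'}$ are bounded both by $C|b-b'|_r^{p/2}$ and by $C|t-t'|^{p/(4r)}$. We apply Kolmogorov's criterion to the geometric mean of these bounds. Convergence follows because $|b-1|_r\to0$. ∎

Write $Z_J^N$ for $Z_J^b$ when $b(A)=S_N$, and $Z_J^\infty=Z_J$. For $N\le\infty$ define
$$\xi_J^N=\sum_lg_l\binom{l+1}j\binom lkZ^N_{(l+1-j,\,l-k)},\qquad\mathcal N_N(v)=gf(v)+\sum_{|J|<n}\xi_J^Nv^J .$$
For finite $N$, the binomial formula for $H_J$ gives $F_N(S_NZ+v)=\mathcal N_N(v)$. The process
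$$M_N(t)=2+\|Z(t)\|_{-\kappa}+\sum_{|J|<n}\|\xi_J^N(t)\|_{-\kappa}$$
is continuous, adapted and stationary. Every moment of $\sup_{[0,1]}M_N$ is bounded uniformly in $N$. We drop the index when $N=\infty$.

### Local solutions

Let $I[G](t)=-a\int_0^te^{-(t-s)aA}G(s)\,ds$, and set
$$[v]_\tau=\sup_{0<t\le\tau}t^{\alpha/2}\big(\|v(t)\|_\infty+t^{1/2}\|\nabla v(t)\|_\infty\big),\qquad\{G\}_\tau=\sup_{0<t\le\tau}t^{n\alpha/2}\|G(t)\|_{-\kappa}.$$
With $X_N=Z+u$, equation (1.2) becomes
$$u(t)=e^{-taA}u_0+I[S_N\mathcal N_N(S_Nu)](t),\qquad u_0=\phi-Z(0).\tag{3.2}$$
A *solution of (1.1)* on $[0,T]$ is $X=Z+u$, where $u\in C([0,T];\mathcal C^{-\alpha})\cap C((0,T];W^{1,\infty})$ satisfies $[u]_T<\infty$ and solves (3.2) with $N=\infty$.

Let $\tau\le1$. From (2.2),
$$[e^{-taA}u_0]_\tau\lesssim\|u_0\|_{-\alpha},\qquad[I[G]]_\tau+\sup_{t\le\tau}\|I[G](t)\|_{-\kappa}\lesssim\tau^{1-n\alpha/2}\{G\}_\tau .\tag{3.3}$$
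From Lemma 4(a) with $r=t$, for $l<n$,
$$\{\xi v_1\cdots v_l\}_\tau\lesssim\sup_{t\le\tau}\|\xi(t)\|_{-\kappa}\prod_j[v_j]_\tau,\qquad\{v_1\cdots v_n\}_\tau\lesssim\prod_j[v_j]_\tau .\tag{3.4}$$

Since $n\alpha<2$, the contraction principle applies to the closed equation for $v=S_Nu$. Then (3.2) determines $u$. We obtain a unique local solution, locally Lipschitz in $u_0$ and in the $\xi_J^N$. Its existence time is bounded below in terms of $\|u_0\|_{-\alpha}$ and $\sup_{[0,1]}M_N$, uniformly in $N\le\infty$. In particular, the maximal time $T^*$ can be finite only if $\|u(t)\|_{-\alpha}\to\infty$.

Suppose that $\xi_J^N\to\xi_J$ in $C([0,T];\mathcal C^{-\kappa})$, that the data converge in $\mathcal C^{-\alpha}$, and that the limit equation has a solution $u$ on $[0,T]$. Then
$$u_N\to u\quad\text{in }C([0,T];\mathcal C^{-\alpha}).\tag{3.5}$$
Indeed, the only additional errors in the contraction estimate are $\|(S_N-1)u_0\|_{-\alpha}$ and $\{(S_N^j-1)\mathcal N(u)\}_\tau$ for $j=1,2$. The first tends to zero by strong convergence. So do the others, because $t^{n\alpha/2}\mathcal N(u(t))$ is bounded in $\mathcal C^{-\kappa/2}$ and hence precompact in $\mathcal C^{-\kappa}$. Finitely many iterations give (3.5).

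### Regularity of the remainder

Let $N=\infty$ and write
$$u=Y+w,\qquad Y=I[\xi_0].$$
By (2.2) and (2.3),
$$\|Y(t)\|_{\mathcal H^{1/2}}+\|Y(t)\|_{W^{1,\infty}}\lesssim\int_0^te^{-c(t-s)}(t-s)^{-7/8}\|\xi_0(s)\|_{-\kappa}\,ds.\tag{3.6}$$
The right side also bounds $\|Y(t)\|_*$. Applying (2.2) to (3.2) shows that, locally uniformly in $t\in(0,T^*)$,
$$\sup_{0\le\varepsilon\le1}\big(\|e^{-\varepsilon A}u(t)\|_p+\|De^{-\varepsilon A}u(t)\|_q\big)<\infty\qquad(\tfrac32\le p\le\infty,\ 3\le q\le\infty).\tag{3.7}$$
By Lemma 4(b), $\mathcal N(u)-\xi_0$ is therefore locally bounded in $\mathcal H^{-1/2}$ on $(0,T^*)$. Duhamel's formula from a positive time and (2.3) give
$$w\in C((0,T^*);\mathcal H^{5/4}).\tag{3.8}$$

## 4. Proof of Theorem 1

Define
$$\mathcal E(z)=\frac12\|Dz\|_2^2+\frac g{n+1}\|z\|_{n+1}^{n+1},\qquad \mathcal G(z)=Az+gf(z),\qquad\mathcal D(z)=1+\|Az\|_2^2+\|z\|_{2n}^{2n}.$$

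**Lemma 6.** For $z\in\mathcal H^2$ and $1\le l\le n-1$,
$$\mathcal D\lesssim1+\|\mathcal G\|_2^2,\qquad\mathcal E\lesssim\mathcal D^{5/6},\qquad\|z\|_{2l}^{2l}\lesssim\mathcal D^{1-1/(3n)}.$$

*Proof.* The first bound follows by expanding $\|\mathcal G\|_2^2$, since
$$\langle Az,f(z)\rangle=\int|z|^{2m}|Dz|^2+2m\int|z|^{2m-2}|\operatorname{Re}(\bar z\nabla z)|^2\ge0 .$$
As $n\ge3$, we have $\|z\|_{2n}\le\mathcal D^{1/6}$. So (2.5) with $R=\mathcal D^{1/6}$ gives $\|z\|_2\lesssim\mathcal D^{1/3}$. By Cauchy–Schwarz,
$$\mathcal E\lesssim\|z\|_2\big(\|Az\|_2+\|z\|_{2n}^n\big)\lesssim\mathcal D^{5/6}.$$
Finally, with $\theta=(n-l)/(n-1)\ge1/n$, Hölder's inequality gives $\|z\|_{2l}^{2l}\le\|z\|_2^{2\theta}\|z\|_{2n}^{2n(1-\theta)}\lesssim\mathcal D^{1-\theta/3}$. ∎

In the rest of this section, $M=\sup_{[0,1]}M_\infty$ and $T_1=\min(1,T^*)$.

**Proposition 7.** There are deterministic constants $C_0,C_1$ with the following property. Suppose $R\ge C_0M^{12n^2}$, $t_0\in(0,T_1)$ and $\mathcal E(w(t_0))\le R$. Then
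$$\mathcal E(w(t))\le R/2\qquad\text{whenever }t_0+C_1R^{-1/5}\le t<T_1 .$$

*Proof.* Let $[t_0,t_1)$ be the maximal half-open subinterval of $[t_0,T_1)$ on which $\mathcal E(w)\le3R$. It is nonempty by (3.8). On this interval $\|u\|_*\lesssim R^{1/2}$.

*Step 1: removing the rough part.* Put $\varepsilon=R^{-8n}$ and
$$v(t)=-a\int_{t_0}^te^{-(t-s)aA}\sum_{1\le|J|<n}u^J\,(1-e^{-\varepsilon A})\xi_J\,ds .$$
By (2.4), $\|(1-e^{-\varepsilon A})\xi_J\|_{-1/4}\lesssim M\varepsilon^{1/16}$. Lemma 4(b) and (2.3) give
$$\|v(t)\|_{\mathcal H^1}\lesssim R^{(n-1)/2}M\varepsilon^{1/16}\le1 .\tag{4.1}$$

*Step 2: the equation for the rest.* Set $z=w-v$ and $y=Y+v$. Then $u=z+y$, $\|y\|_2+\|y\|_{2n}\lesssim M$, and $z(t_0)=w(t_0)$. Moreover,
$$\partial_tz=-a\big(\mathcal G(z)+\mathsf r\big),\qquad\mathsf r=g\big(f(z+y)-f(z)\big)+\sum_{1\le|J|<n}(z+y)^Je^{-\varepsilon A}\xi_J .$$
The forcing $gf(z)+\mathsf r$ is bounded in $L^2$ on $[t_0,t_1)$. Expanding in eigenfunctions shows that $z\in L^2_t\mathcal H^2\cap H^1_tL^2\cap C_t\mathcal H^1$. We may therefore differentiate $\mathcal E(\Pi_Nz)$ and let $N\to\infty$. This shows that $\mathcal E(z)$ is absolutely continuous, with
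$$\frac d{dt}\mathcal E(z)=-\gamma_1\|\mathcal G(z)\|_2^2-\langle\mathcal G(z),a\mathsf r\rangle\le-\frac{\gamma_1}2\|\mathcal G(z)\|_2^2+C\|\mathsf r\|_2^2 .$$

*Step 3: the energy inequality.* We have $\|e^{-\varepsilon A}\xi_J\|_\infty\le\Lambda:=MR^{4n\kappa}$. By Hölder's inequality and Lemma 6,
$$\|\mathsf r\|_2^2\lesssim M^2\big(\|z\|_{2n}+M\big)^{2n-2}+\Lambda^2\sum_{l=1}^{n-1}\big(\|z\|_{2l}^{2l}+M^{2l}\big)\lesssim\Lambda^{2n}\mathcal D(z)^{1-1/(3n)}.$$
By Young's inequality, $\|\mathsf r\|_2^2\le\delta\,\mathcal D(z)+C_\delta\Lambda^{6n^2}$ for any $\delta>0$. Our choices of $\kappa$ and $R$ give $\Lambda^{6n^2}=M^{6n^2}R^{24n^3\kappa}\le R$. Using Lemma 6 again,
$$\frac d{dt}\mathcal E(z)\le-c\,\mathcal E(z)^{6/5}+CR .$$

*Step 4: conclusion.* If $C_0$ is large, the right side is at most $-c'R^{6/5}$ whenever $\mathcal E(z)\ge R/4$. So on $[t_0,t_1)$ we have $\mathcal E(z)\le R$, and $\mathcal E(z)\le R/4$ from time $t_0+C_1R^{-1/5}$ on, where $C_1=1/c'$.

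By (4.1), $\mathcal E(w)\le\frac32\mathcal E(z)+C$. For large $C_0$ it follows that $\mathcal E(w)\le2R$ on $[t_0,t_1)$, so $t_1=T_1$ by continuity. The same inequality gives the claimed bound $R/2$. ∎

*Proof of Theorem 1.* Fix $t\in(0,T_1)$ and let $R_*=C_2(M^{12n^2}+t^{-5})$ with $C_2\ge C_0$. Choose $k$ such that $\mathcal E(w(t/2))\le2^kR_*$. Apply Proposition 7 successively with $R=2^kR_*,\dots,2R_*$. The total time needed is at most $C_1\sum_{j\ge1}(2^jR_*)^{-1/5}$, which is less than $t/2$ if $C_2$ is large. Hence, for every initial datum,
$$\mathcal E(w(t))\le C_2\big(M^{12n^2}+t^{-5}\big).$$
Together with (3.6) and $\mathcal H^1\subset\mathcal C^{-\alpha}$, this shows that $T^*>1$ and proves (1.3) for $t\le1$. Restarting at integer times gives global existence. Restarting at $t-1$ and using stationarity gives (1.3) for $t>1$.

The convergence of $X_N^\phi$ follows from Lemma 5 and (3.5), applied along almost surely convergent subsequences. It is uniform on compact sets because (3.5) allows convergent sequences of data.

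By uniqueness, $X^\phi(s+\cdot)$ is the solution with datum $X^\phi(s)$ driven by the shifted noise. For a fixed datum, that solution is a limit of solutions of (1.2), so it is independent of $\mathcal F_s$. Continuity in the datum now gives the Markov and Feller properties. ∎

## 5. Proof of Theorem 2(a)

We first record the standard properties of (1.2) for finite $N$. The component $(1-\Pi_N)X_N$ is an Ornstein–Uhlenbeck process. The component $\Pi_NX_N$ is a diffusion on $E_N$, driven by independent noise, with drift $-a\nabla\mathsf H_N$, where
$$\mathsf H_N(\phi)=\tfrac12\|D\phi\|_2^2+U_N(\phi).$$

The function $U_N$ is a polynomial in $S_N\phi$ whose top-degree part is positive definite on the finite-dimensional range of $S_N$. So $U_N$ is bounded below, and likewise $\langle a\nabla\mathsf H_N(\phi),\phi\rangle\ge-C_N$. The diffusion therefore does not explode.

The field $i\nabla\mathsf H_N$ is divergence free and orthogonal to $\nabla\mathsf H_N$. Hence $e^{-\mathsf H_N}$ solves the stationary Fokker–Planck equation, and $\rho_N$ is invariant for the semigroup $P_t^N$ of (1.2), for every $a$.

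Let $B_R$ be the closed ball of radius $R$ in $\mathcal C^{-\alpha}$.

**Lemma 8.** For every $R$ there is $c_R>0$ such that, for all $N\le\infty$ and $\phi,\psi\in B_R$,
$$\|P_1^N(\phi,\cdot)-P_1^N(\psi,\cdot)\|_{TV}\le1-c_R .$$

*Proof.* Total variation is lower semicontinuous under weak convergence, so we may assume $N<\infty$. Choose a constant $M$, independent of $N$, such that
$$T_M=\inf\{t\ge0:M_N(t)\ge M\}\quad\text{satisfies}\quad\mathbb P(T_M>1)\ge\tfrac12 .$$
Write $X_N^\phi=Z+u$ and $v=S_Nu$. For a smooth function $\theta(t)$ with values in $[0,1]$, consider the equation
$$d=e^{-taA}(\psi-\phi)+I\Big[S_N\,\frac{\mathcal N_N(v+\theta S_Nd)-\mathcal N_N(v)}{\theta}\Big].\tag{5.1}$$
The quotient is a polynomial in $\theta$, so it is defined also where $\theta=0$. Each of its terms is of the form estimated in (3.4).

By (3.3) and (3.4), there is a deterministic $\tau=\tau(R,M)\le1$, independent of $N$ and $\theta$, such that (3.2) and (5.1) are solved by contraction on $[0,\tau\wedge T_M]$. The solution $d$ is adapted. By (2.2), $\|d(t)\|_2\le C(R,M)\,t^{-(1+\alpha)/2}$ on this interval.

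Now choose $\theta=1$ on $[0,\tau/2]$ and $\theta(\tau)=0$. Set
$$\mathsf h(t)=(2\gamma_1)^{-1/2}\,\theta'(t)\,d(t)\,\mathbf 1_{t<T_M},\qquad\widetilde W=W+\int_0^\cdot\mathsf h\,dt .$$
Then $\int_0^\tau\|\mathsf h\|_2^2\,dt\le C_R$, with $C_R$ deterministic and independent of $N$.

Let $\widetilde X$ solve (1.2) with datum $\psi$ and noise $\widetilde W$. By (5.1), $X_N^\phi+\theta d$ solves the same equation up to time $\tau\wedge T_M$. Pathwise uniqueness gives
$$\widetilde X(\tau)=X_N^\phi(\tau)\quad\text{on }\{T_M>\tau\}.$$
By Girsanov's theorem, $\widetilde X(\tau)$ has law $P^N_\tau(\psi,\cdot)$ under the measure with density
$$\mathcal R=\exp\Big(-\int_0^\tau\langle\mathsf h,dW\rangle-\frac12\int_0^\tau\|\mathsf h\|_2^2\,dt\Big).$$
Let $c_0=\exp(-2\sqrt{C_R}-C_R/2)$. Chebyshev's inequality gives $\mathbb P(\mathcal R<c_0)\le\frac14$. So the event $\Omega_0=\{T_M>\tau,\ \mathcal R\ge c_0\}$ has probability at least $\frac14$.

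Both $P_\tau^N(\phi,\cdot)$ and $P_\tau^N(\psi,\cdot)$ dominate the measure $c_0\,\mathbb P(\Omega_0\cap\{X_N^\phi(\tau)\in\cdot\})$. Their distance is thus at most $1-c_0/4$, and it does not increase between times $\tau$ and $1$. ∎

By (1.3) there is $R$ such that $P_1(\phi,B_{R-1})\ge\frac34$ for all $\phi$. Let $c_*=c_R/4$. The Markov property and Lemma 8 give
$$\|P_2(\phi,\cdot)-P_2(\psi,\cdot)\|_{TV}\le1-c_*\qquad\text{for all }\phi,\psi\in\mathcal C^{-\alpha}.$$
So $P_2$ is a strict contraction on probability measures in total variation. Let $\rho$ be its unique fixed point. Each $\rho P_t$ is also a fixed point, so $\rho P_t=\rho$. Moreover $\|P_t(\phi,\cdot)-\rho\|_{TV}\le(1-c_*)^{\lfloor t/2\rfloor}$. This proves Theorem 2(a). ∎

We will also need the following consequence. If $\mathcal K\subset\mathcal C^{-\alpha}$ is compact, Theorem 1 gives $P_1^N(\phi,B_R)\ge\frac12$ on $\mathcal K$ for large $N$. Hence, with the same constant $c_*$,
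$$\|P^N_2(\phi,\cdot)-P^N_2(\psi,\cdot)\|_{TV}\le1-c_*\qquad(\phi,\psi\in\mathcal K,\ N\ge N(\mathcal K)).\tag{5.2}$$

## 6. Proof of Theorem 2(b) and (c)

**Lemma 9.** $\sup_N\int\|\phi\|_{-\kappa}^2\,d\rho_N<\infty$.

*Proof.* Since $\rho_N$ does not depend on $a$, take $a=1$. Let $\phi_N$ have law $\tilde\rho_N$ and be independent of $W$. Start (1.2) from $\phi_N+(1-\Pi_N)Z(0)$, so that $X_N(t)$ has law $\rho_N$ for all $t$. Write
$$X_N=Z+Y_N+w,\qquad Y_N=I[S_N\xi_0^N],\qquad v=S_Nw,\qquad y=S_NY_N .$$
Then $w$ takes values in $E_N$ and $\mathbb E\|w(0)\|_2^2<\infty$. As in (3.6), all moments of
$$\widetilde M(t)=M_N(t)+\|Y_N(t)\|_\infty+\|y(t)\|_2+\|y(t)\|_{W^{1,\infty}}$$
are bounded uniformly in $t$ and $N$. Expand
$$\mathcal N_N(v+y)-\xi_0^N=gf(v)+\sum_{|J|<n}\zeta_Jv^J .$$
Lemma 4(a) gives $\|\zeta_J\|_{-\kappa}\lesssim\widetilde M^n$. Every term of $\zeta_0$ contains a factor $y$ or $\bar y$, so Lemma 4(b) gives $\|\zeta_0\|_{\mathcal H^{-1/2}}\lesssim\widetilde M^n$. Testing the equation for $w$ against $w$ yields
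$$\frac12\frac d{dt}\|w\|_2^2+\|Dw\|_2^2+g\|v\|_{n+1}^{n+1}=-\sum_{|J|<n}\langle\zeta_Jv^J,v\rangle .\tag{6.1}$$

Let $\mathcal D_0=1+\|Dw\|_2^2+\|v\|_{n+1}^{n+1}$. The term $J=0$ is $\lesssim\widetilde M^n\mathcal D_0^{1/2}$. For the other terms, put $l=|J|+1\in[2,n]$. By (2.5) with $R=\mathcal D_0^{1/8}$, we have $\|v\|_2^2\lesssim\mathcal D_0^{3/4}$. Interpolation and Sobolev embedding then give
$$\|v^J\bar v\|_1=\|v\|_l^l\lesssim\mathcal D_0^{1-1/(4n)},\qquad\|D(v^J\bar v)\|_1\lesssim\|v\|_{2l-2}^{l-1}\|Dv\|_2\lesssim\mathcal D_0^{n/2}.$$
Apply Lemma 4(c) with $r=\mathcal D_0^{-2n}$, and note that $n\kappa\le1/(8n)$. The right side of (6.1) is then $\lesssim\widetilde M^n\mathcal D_0^{1-1/(8n)}$. By Young's inequality,
$$\frac d{dt}\|w\|_2^2+c\|Dw\|_2^2\le C\widetilde M^{8n^2}.$$
Integrating and using $\mathcal H^1\subset\mathcal C^{-\kappa}$, we get
$$\int\|\phi\|_{-\kappa}^2\,d\rho_N=\frac1T\int_0^T\mathbb E\|X_N(t)\|_{-\kappa}^2\,dt\le C+\frac CT\,\mathbb E\|w(0)\|_2^2 .$$
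Let $T\to\infty$. ∎

*Proof of (b).* The embedding $\mathcal C^{-\kappa}\subset\mathcal C^{-\alpha}$ is compact, so $(\rho_N)$ is tight. For bounded Lipschitz $F$, Theorem 1 shows that $P_t^NF\to P_tF$ uniformly on compact sets. Passing to the limit in $\int P_t^NF\,d\rho_N=\int F\,d\rho_N$ shows that every limit point is invariant. By (a), every limit point equals $\rho$.

Under $\rho_N$, the component $(1-\Pi_N)\phi$ has the law of $(1-\Pi_N)Z(0)$. This tends to zero in probability in $\mathcal C^{-\alpha}$, by Lemma 5 with $J=(1,0)$. Hence $\tilde\rho_N\to\rho$ as well.

Finally, $\rho_N$ does not depend on $a$, and $P_t$ does not depend on $\chi$. ∎

*Proof of (c).* Let $c_*$ be the constant in (5.2) for $a=1$, and let $\widehat P^N_t$ be the truncated semigroup for $a=1$. On functions of $\Pi_N\phi$ it is self-adjoint in $L^2(\rho_N)$, with Dirichlet form $\int|\nabla G|^2d\rho_N$.

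Let $G$ be a bounded smooth real function of $\Pi_N\phi$, and put
$$\Gamma(\phi)=\int|G(\phi)-G(\phi')|^2\,\widehat P_2^N(\phi,d\phi').$$
By the spectral theorem,
$$\int\Gamma\,d\rho_N=2\int G\,(1-\widehat P_2^N)G\,d\rho_N\le4\int|\nabla G|^2d\rho_N .$$

Given $\eta>0$, choose a compact set $\mathcal K$ with $\rho_N(\mathcal K)\ge1-\eta$ for all $N$. For $N\ge N(\mathcal K)$ and $\phi,\psi\in\mathcal K$, the measures $\widehat P_2^N(\phi,\cdot)$ and $\widehat P_2^N(\psi,\cdot)$ have a common part of mass at least $c_*$. Therefore
$$c_*|G(\phi)-G(\psi)|^2\le2\Gamma(\phi)+2\Gamma(\psi).$$
Integrate in $\phi$ and $\psi$. With $\lambda=c_*/8$, we obtain
$$\operatorname{Var}_{\rho_N}(G)\le\lambda^{-1}\int|\nabla G|^2d\rho_N+4\eta\|G\|_\infty^2 .\tag{6.2}$$

Now let $a$ be arbitrary. Let $F$ be a smooth compactly supported function of finitely many Hermite coordinates, and take $N$ large. The function $F_t=P_t^NF$ depends only on $\Pi_N\phi$ and is bounded by $\|F\|_\infty$. It is smooth by interior parabolic regularity. Itô's isometry for the bounded martingale $s\mapsto F_{t-s}(X_N(s))$, with $X_N$ stationary, gives
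$$\operatorname{Var}_{\rho_N}(F)-\operatorname{Var}_{\rho_N}(F_t)=2\gamma_1\int_0^t\!\!\int|\nabla F_s|^2\,d\rho_N\,ds .$$
By (6.2) and Gronwall's lemma,
$$\operatorname{Var}_{\rho_N}(P_t^NF)\le e^{-2\lambda\gamma_1t}\operatorname{Var}_{\rho_N}(F)+4\eta\|F\|_\infty^2 .$$
Let $N\to\infty$ and then $\eta\to0$. Such functions $F$ are dense in $L^2(\rho)$, so (c) follows. ∎

## 7. Proof of Theorem 3

Fix an integer $l\ge0$, and set $g_l=0$ if $l>m$. Let $K_z$ be the kernel of $e^{-zA}A^{-1}$. For $0<\varepsilon\le1$ define
$$V_\varepsilon(\phi)=\int H_{(l+1,l+1)}\big(e^{-\varepsilon A}\phi(x);\,2K_{2\varepsilon}(x,x)\big)\,dx,\qquad L_\varepsilon=\iint K_\varepsilon(x,y)^{2l+2}\,dx\,dy .$$
The function $V_\varepsilon$ is continuous on $\mathcal C^{-\alpha}$. Neither $V_\varepsilon$ nor $L_\varepsilon$ depends on $a$ or on the coefficients. Put $C_l=2^{2l+1}\,l!\,(l+1)!$.

**Proposition 10.** As $\varepsilon\to0$, $V_\varepsilon/L_\varepsilon\to0$ in $\mu$-probability. For every $t>0$ and $\phi\in\mathcal C^{-\alpha}$,
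$$V_\varepsilon(X^\phi(t))/L_\varepsilon\to-C_l\,g_l\quad\text{in probability}.$$

*Proof. Step 1: the Gaussian term.* The kernel $K_\varepsilon=\int_\varepsilon^\infty p_s\,ds$ is positive and increases to $K_0$ as $\varepsilon\downarrow0$. Let $|x|\ge1$ and $|x-y|\le1/|x|$. For $s\in[\frac12|x|^{-2},|x|^{-2}]$, Mehler's formula gives $p_s(x,y)\ge c/s$. Hence $K_0(x,y)\ge c$, and
$$\lim_{\varepsilon\to0}L_\varepsilon\ge c\int_{|x|\ge1}|x|^{-2}dx=\infty .$$
By (3.1), $\mathbb E\,V_\varepsilon(Z(t))^2=CL_{2\varepsilon}\le CL_\varepsilon$. This proves the first assertion.

*Step 2: expansion.* Write $Z_J^\varepsilon$ for $Z_J^b$ with $b(\lambda)=e^{-\varepsilon\lambda}$. Put $\Theta_\varepsilon=Z^\varepsilon_{(l+1,l)}(t)$ and $u_\varepsilon=e^{-\varepsilon A}u(t)$, where $X^\phi=Z+u$ and $u=Y+w$. The binomial formula gives
$$V_\varepsilon(X^\phi(t))=V_\varepsilon(Z(t))+Q_\varepsilon+(2l+2)\langle\Theta_\varepsilon,e^{-\varepsilon A}w(t)\rangle+\sum_{|J|\ge2}\binom{l+1}j\binom{l+1}k\int u_\varepsilon^J\,Z^\varepsilon_{(l+1-j,\,l+1-k)}(t),$$
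where
$$Q_\varepsilon=(2l+2)\langle\Theta_\varepsilon,e^{-\varepsilon A}Y(t)\rangle .$$

By Lemma 5, all the $Z_J^\varepsilon(t)$ are bounded in probability in $\mathcal C^{-\kappa}\subset\mathcal H^{-5/4}$, uniformly in $\varepsilon$. So by (3.8) the term containing $w$ is bounded in probability. For $|J|\ge2$,
$$\|u_\varepsilon^J\|_1+\|D(u_\varepsilon^J)\|_1\lesssim\|u_\varepsilon\|_\infty^{|J|-2}\big(\|u_\varepsilon\|_2^2+\|u_\varepsilon\|_{3/2}\|Du_\varepsilon\|_3\big).$$
By (3.7) and Lemma 4(c), the last sum is also bounded in probability. It therefore suffices to prove
$$\mathbb EQ_\varepsilon=-C_lg_lL_\varepsilon+O(1),\qquad\operatorname{Var}Q_\varepsilon=O(1).\tag{7.1}$$

*Step 3: the mean.* We have
$$e^{-\varepsilon A}Y(t)=-a\int_0^te^{-(\varepsilon+sa)A}\xi_0(t-s)\,ds,\qquad\xi_0=\sum_{l'}g_{l'}Z_{(l'+1,l')}.$$
Let $b'\to1$ in (3.1). Only $l'=l$ contributes, and as a distribution in $y$,
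$$\mathbb E\big[\Theta_\varepsilon(x)\overline{\xi_0(t-s,y)}\big]=C_lg_l\,\big(|K_{\varepsilon+sa}|^{2l}K_{\varepsilon+sa}\big)(x,y).$$
Since $-a\,p_{\varepsilon+sa}=\partial_sK_{\varepsilon+sa}$, the time integrand is an exact derivative:
$$\begin{aligned}\mathbb EQ_\varepsilon&=C_lg_l\int_0^t\!\iint(2l+2)\,|K_{\varepsilon+sa}|^{2l}\operatorname{Re}\big(K_{\varepsilon+sa}\,\overline{\partial_sK_{\varepsilon+sa}}\big)\,dx\,dy\,ds\\&=C_lg_l\Big(\iint|K_{\varepsilon+ta}|^{2l+2}\,dx\,dy-L_\varepsilon\Big).\end{aligned}$$
For fixed $t>0$, the kernels $K_{\varepsilon+ta}$ are bounded in $\mathcal S(\mathbb R^4)$. This gives the first part of (7.1).

*Step 4: the variance.* Let $Q_{\varepsilon,N}$ be $Q_\varepsilon$ with $Y$ replaced by $Y^N=I[\xi_0^N]$. By Lemma 5, $Q_{\varepsilon,N}\to Q_\varepsilon$ in $L^2(\Omega)$. Also, $Q_{\varepsilon,N}$ is a continuous polynomial of the Gaussian random element $Z\in C([0,t];\mathcal C^{-\kappa})$. The Gaussian Poincaré inequality gives
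$$\operatorname{Var}Q_{\varepsilon,N}\le\mathbb E\sup_\zeta|\partial_\zeta Q_{\varepsilon,N}|^2,$$
where $\zeta$ ranges over the unit ball of the Cameron–Martin space:
$$\zeta(s)=\sqrt{2\gamma_1}\int_{-\infty}^se^{-(s-r)aA}\mathsf h(r)\,dr,\qquad\|\mathsf h\|_{L^2(\mathbb R\times\mathbb R^2)}\le1 .$$
Cauchy–Schwarz in each Hermite mode gives $\sup_s\|\zeta(s)\|_{\mathcal H^1}\le1$. Moreover,
$$\partial_\zeta Z^b_{(j,k)}=j\,Z^b_{(j-1,k)}\,b(A)\zeta+k\,Z^b_{(j,k-1)}\,\overline{b(A)\zeta}.$$

Let $\mathcal M$ be the sum of the $C([0,t];\mathcal C^{-\kappa})$ norms of $Z_J^\varepsilon$ and $Z_J^N$ over $|J|\le\max(n,2l+1)$. Its moments are bounded uniformly in $\varepsilon$ and $N$. By Lemma 4(b), $\partial_\zeta\Theta_\varepsilon$ and $\partial_\zeta\xi_0^N(s)$ have $\mathcal H^{-1/2}$ norm $\lesssim\mathcal M$. By (2.3),
$$\|Y^N(t)\|_{\mathcal H^{1/2}}+\|\partial_\zeta Y^N(t)\|_{\mathcal H^{5/4}}\lesssim\mathcal M .$$
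Consequently,
$$|\partial_\zeta Q_{\varepsilon,N}|\lesssim\|\partial_\zeta\Theta_\varepsilon\|_{\mathcal H^{-1/2}}\|Y^N(t)\|_{\mathcal H^{1/2}}+\|\Theta_\varepsilon\|_{\mathcal H^{-5/4}}\|\partial_\zeta Y^N(t)\|_{\mathcal H^{5/4}}\lesssim\mathcal M^2 .$$
This proves the second part of (7.1). ∎

*Proof of Theorem 3.* We have $\rho=\int P_1(\phi,\cdot)\,\rho(d\phi)$. By Proposition 10 and dominated convergence, $V_\varepsilon/L_\varepsilon\to-C_lg_l$ in $\rho$-probability.

Suppose a family of measurable functions converges in probability to different constants under two measures. Along a subsequence it converges almost surely under both, so the two measures are mutually singular.

Taking $l=m$ gives $\rho\perp\mu$ and $P_t(\phi,\cdot)\perp\mu$. For two different coefficient sequences, take $\alpha$ admissible for both and an index $l$ at which they differ. ∎

## References

1. A. de Bouard, A. Debussche, R. Fukuizumi, *Two dimensional Gross–Pitaevskii equation with space-time white noise*. First version: arXiv:2101.10106v1. Final version: Int. Math. Res. Not. (2023).
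2. A. de Bouard, A. Debussche, R. Fukuizumi, *Stationary martingale solution for the 2D stochastic Gross–Pitaevskii equation*, arXiv:2203.14462.
3. A. de Bouard, A. Debussche, R. Fukuizumi, *Long time behavior of Gross–Pitaevskii equation at positive temperature*, SIAM J. Math. Anal. 50 (2018).
4. A. Deya, R. Fukuizumi, L. Thomann, *On the parabolic $\Phi^4_3$ model for the harmonic oscillator II: global existence and invariant measures*, arXiv:2609.12026.
5. S. Mackowiak, A. Minguella, *The stochastic Ginzburg–Landau equation with harmonic potential in the full subcritical regime*, arXiv:2611.08038.
6. T. Matsuda, *Global well-posedness of the two-dimensional stochastic complex Ginzburg–Landau equation with cubic nonlinearity*, arXiv:2003.01569.
7. W. J. Trenberth, *Global well-posedness for the two-dimensional stochastic complex Ginzburg–Landau equation*, arXiv:1911.09246.
8. T. Robert, Y. Zine, *Stochastic complex Ginzburg–Landau equation on compact surfaces*, arXiv:2502.21128.
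9. H. Chen, Y. Chen, Y. Liu, *Ergodicity for Ginzburg–Landau equation with complex-valued space-time white noise on two-dimensional torus*, arXiv:2408.11568.
10. P. Tsatsoulis, H. Weber, *Spectral gap for the stochastic quantization equation on the 2-dimensional torus*, Ann. Inst. H. Poincaré Probab. Stat. 54 (2018).
11. G. Da Prato, A. Debussche, *Strong solutions to the stochastic quantization equations*, Ann. Probab. 31 (2003).
12. M. Gubinelli, M. Hofmanová, *Global solutions to elliptic and parabolic $\Phi^4$ models in Euclidean space*, Comm. Math. Phys. 368 (2019).
13. J.-C. Mourrat, H. Weber, *Global well-posedness of the dynamic $\Phi^4$ model in the plane*, Ann. Probab. 45 (2017).
14. C. Odasso, *Ergodicity for the stochastic complex Ginzburg–Landau equations*, arXiv:math/0405519.
15. M. Hairer, J. Mattingly, *The strong Feller property for singular stochastic PDEs*, Ann. Inst. H. Poincaré Probab. Stat. 54 (2018).
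16. M. Röckner, F.-Y. Wang, *Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups*, J. Funct. Anal. 185 (2001).
17. N. Barashkov, M. Gubinelli, *The $\Phi^4_3$ measure via Girsanov's theorem*, Electron. J. Probab. 26 (2021).
18. M. Hairer, S. Kusuoka, H. Nagoji, *Singularity of solutions to singular SPDEs*, preprint (2024).
19. A. Jensen, S. Nakamura, *$L^p$-mapping properties of functions of Schrödinger operators and their applications to scattering theory*, J. Math. Soc. Japan 47 (1995).
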